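\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exem}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rmbc}{\mathbf{RmbC}}
\newcommand{\BI}{\mathbb{BI}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cons}{{\circ}}
\newcommand{\sn}{{\sim}}
\newcommand{\bx}{\square}
\newcommand{\ciw}{\mathbf{ciw}}
\newcommand{\ci}{\mathbf{ci}}
\newcommand{\cl}{\mathbf{cl}}
\newcommand{\cf}{\mathbf{cf}}
\newcommand{\ce}{\mathbf{ce}}
\newcommand{\da}{\mathbf{d1}}
\newcommand{\db}{\mathbf{d2}}
\newcommand{\ia}{\mathbf{i1}}
\newcommand{\ib}{\mathbf{i2}}
\newcommand{\ao}{\mathbf{a}_\circ}
\newcommand{\an}{\mathbf{a}_\neg}
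\newcommand{\ca}[1]{\mathbf{ca}_{#1}}

\title{Logics of Formal Inconsistency with replacement:\\
the boundary of paraconsistency and optimal complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carnielli, Coniglio and Fuenmayor introduced the self-extensional logic $\rmbc$ and
showed that some of its extensions by eight standard axioms are paraconsistent. This
paper decides paraconsistency for every set of these axioms. For the larger list of
fourteen axioms, whose pairs were classified by Coniglio and Mallea, all but three of the
$2^{14}$ sets are decided. The hardest case needs an infinite algebra, built from finite
trees, in which negation is a paraconsistent involution and consistency propagates
through conjunction. It is also proved that $\rmbc$, together with all its extensions by
the axioms $\ciw,\ci,\cl,\cf,\ce$, is coNP-complete; these include $\mathbf{RbC}$,
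$\mathbf{RCi}$ and $\mathbf{RCbr}$. Such a logic has the finite model property exactly when
it lacks one of the two laws of double negation, and then neighborhood countermodels
with linearly many worlds suffice.
\end{abstract}

\section{Introduction: How much is compatible with replacement?}

A logic is \emph{self-extensional}, or satisfies \emph{replacement}, if provably equivalent
formulas can be exchanged in any context. Paraconsistent logics do not acquire this
property easily. \citet{Urbas} showed that imposing it on da Costa's calculi $C_n$ yields
classical logic. \citet{CM} found similar collapses among the \emph{Logics of Formal
Inconsistency} (\textbf{LFI}s), and asked whether their systems $\mathbf{bC}$ and $\mathbf{Ci}$
have paraconsistent self-extensional extensions.

Both questions were answered affirmatively by \citet{CCF}. They defined the logic $\rmbc$
and its extensions $\rmbc(Ax)$, for $Ax$ a subset of
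\[
\mathcal{A}_8=\{\ciw,\ci,\cl,\cf,\ce,\ca\wedge,\ca\vee,\ca\to\},
\]
and proved them complete for Boolean algebras with \textbf{LFI} operators (BALFIs). Finite
BALFIs show that $\mathbf{RbC}=\rmbc(\cf)$ and $\mathbf{RCi}=\rmbc(\cf,\ci)$ are paraconsistent,
whereas the analogous version of $C_1$ is not. Later, \citet{CFT} gave an infinite
paraconsistent model of $\mathbf{RCbr}=\rmbc(\ciw,\cf,\ce)$ and $\mathbf{RCie}=\rmbc(\ci,\cf,\ce)$.

The closest earlier work is that of \citet{CMal}. They enlarge $\mathcal{A}_8$ to a list
$\mathcal{A}_{14}$ of fourteen axioms and determine which \emph{pairs} preserve
paraconsistency. They prove the finite model property for $\rmbc$, for thirteen of its
fourteen extensions by one axiom (the exception is $\ce$), and for several families of
combinations. They also show that validity in $\rmbc$ is coNP-hard and belongs to
coNEXPTIME.

This paper goes further in both directions. First, we pass from pairs to arbitrary sets.
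Apart from three sets that we leave undecided, a subset of $\mathcal{A}_{14}$ preserves
paraconsistency if and only if it is contained in one of ten explicit sets
(Theorem~\ref{main}). For $\mathcal{A}_8$ no case is left (Corollary~\ref{eight}). Second, we
prove that $\rmbc(Ax)$ is coNP-complete for every $Ax\subseteq\{\da,\db,\ciw,\ci,\cl,\cf,\ce\}$,
and determine which of these logics have the finite model property
(Theorem~\ref{complexity}). In particular, $\rmbc(\ce)$ has it, while $\mathbf{RCbr}$ and
$\mathbf{RCie}$ are decidable without it.

Section~\ref{prelim} fixes the notation. Section~\ref{models} constructs the paraconsistent
models, and Section~\ref{limits} proves the matching collapses and the classification.
Section~\ref{small} deals with small models and complexity.

\section{The logics $\rmbc(Ax)$ and their algebras}\label{prelim}

Formulas are built with $\wedge,\vee,\to,\neg,\cons$. The logic $\rmbc$ extends classical
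positive logic by the schemas $\alpha\vee\neg\alpha$ and
$\cons\alpha\to(\alpha\to(\neg\alpha\to\beta))$, and by the rules leading from a theorem
$\alpha\leftrightarrow\beta$ to $\neg\alpha\leftrightarrow\neg\beta$ and to
$\cons\alpha\leftrightarrow\cons\beta$. A formula follows from $\Gamma$ if it is a theorem or is
provably implied by a conjunction of members of $\Gamma$. Adding a set $Ax$ of axiom
schemas gives $\rmbc(Ax)$.

\begin{defn}
A \emph{BALFI} is a Boolean algebra, with complement $\sn$, expanded by unary operations
$\neg$ and $\cons$ such that $a\vee\neg a=1$ and $a\wedge\neg a\wedge\cons a=0$. We write
\[
\bx a=\sn\neg a,\qquad c(a)=a\wedge\neg a .
\]
Thus $a$ is the disjoint join of $\bx a$ and $c(a)$. An element $a$ is \emph{classical} if
$c(a)=0$, that is, if $\bx a=a$. A BALFI is \emph{paraconsistent} if some element is not
classical. The operation $\cons$ is \emph{standard} if $\cons a=\sn c(a)$ for all $a$.
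\end{defn}

\begin{defn}
The set $\mathcal{A}_{14}$ consists of the following axioms, given in algebraic form
($x\le y$ stands for the schema $x\to y$, and $\#\in\{\wedge,\vee,\to\}$):
\[
\begin{array}{llllll}
(\ciw) & \cons a\vee c(a)=1 & (\da) & \cons a\vee a=1 & (\db) & \cons a\vee\neg a=1\\
(\ci) & \neg\cons a\le c(a) & (\ia) & \neg\cons a\le a & (\ib) & \neg\cons a\le\neg a\\
(\cl) & \neg c(a)\le\cons a & (\cf) & \neg\neg a\le a & (\ce) & a\le\neg\neg a\\
(\ao) & \cons\cons a=1 & (\an) & \cons a\le\cons\neg a\quad & (\ca\#) &
\cons a\wedge\cons b\le\cons(a\,\#\,b).
\end{array}
\]
The variety of BALFIs satisfying $Ax\subseteq\mathcal{A}_{14}$ is denoted by $\BI(Ax)$.
\end{defn}

We use the completeness theorem of \citet[Section~3]{CCF}, stated for $\mathcal{A}_{14}$ in
\citet[Section~2]{CMal}: \emph{a formula is a theorem of $\rmbc(Ax)$ if and only if it takes
the value $1$ under every valuation in every member of $\BI(Ax)$}. Hence $\rmbc(Ax)$ is
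paraconsistent if and only if $\BI(Ax)$ has a paraconsistent member. In that case it is an
\textbf{LFI}, because the two-element algebra with $\neg=\sn$ and $\cons$ constantly $1$
satisfies all fourteen axioms.

The next lemma collects elementary facts, many of them found in the papers just cited.

\begin{lem}\label{basic}
The following hold in every BALFI.
\begin{enumerate}
\item $\ciw$ is equivalent to $\da+\db$, and to $\cons$ being standard; $\ci$ is equivalent to
$\ia+\ib$; $\ia$ implies $\da$, $\ib$ implies $\db$, and $\cl$ implies $\ciw$. Under $\ciw$, $\ci$
says that all $\sn c(a)$ are classical, and $\cl$ says that all $c(a)$ are classical.
\item $\ao+\da$ implies $\ia$, $\ao+\db$ implies $\ib$, and $\ci$ implies $\ao$.
\item Under $\cf$, complements of classical elements are classical; so $\cf+\cl$ implies
$\ci$. Each of $\cf$ and $\ia$ implies $\neg1=0$.
\item $\da+\an$ implies $\cf$, and $\ciw+\cf$ implies $\an$. Under $\cf+\ce+\an$, the axioms $\da$
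and $\db$ are equivalent.
\item Under $\db$ we have $a\wedge\cons a=\bx a$, and $\db+\ca\#$ implies
$\bx a\wedge\bx b\le\bx(a\,\#\,b)$. Moreover, $\ca\to$ implies $\ca\vee$.
\item Under $\da+\ca\vee$, the map $a\mapsto a\wedge\cons a$ is monotone.
\item Under $\ciw$, the law $\bx a\wedge\bx b\le\bx(a\wedge b)$ implies $\ca\wedge$, and
monotonicity of $\bx$ implies $\ca\vee$.
\item Under $\cf+\ce$, we have $\bx\neg a=\sn a$ and $c(\neg a)=c(a)$, and $\bx$ is injective.
In particular, $\bx a=0$ only for $a=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use $\sn x\le\neg x$ and $\cons a\le\sn c(a)$.
(2) Under $\ao$, $\cons a$ is classical, so $\neg\cons a=\sn\cons a$. Under $\ci$, $\cons a$ is
classical and $\cons$ is standard.
(3) If $\neg a=\sn a$, then $\neg\sn a=\neg\neg a\le a$. Also $\neg 0=1$, so $\cf$ gives
$\neg1=0$; and $\ia$ gives $\cons0=1$ and $\neg\cons0=0$.
(4) From $\da+\an$ we get $\sn a\le\neg a\wedge\cons\neg a\le\sn\neg\neg a$. From $\cf$ we get
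$c(\neg a)\le c(a)$. Under $\cf+\ce+\an$ we have $\cons a=\cons\neg a$, so substituting $\neg a$
for $a$ exchanges $\da$ and $\db$.
(5) The first claim is immediate. For the others use $a\wedge b\le a\,\#\,b$ and
$a\vee b=(a\to b)\to b$.
(6) Let $a\le b$ and $d=b\wedge\sn a$. Then $a\le\sn d\le\cons d$, so
$a\wedge\cons a\le\cons(a\vee d)=\cons b$.
(7) The hypotheses give $c(a\,\#\,b)\le c(a)\vee c(b)$ for $\#=\wedge$ and $\#=\vee$, respectively.
(8) This follows from $\neg\neg a=a$ and $\bx0=0$.
\end{proof}

\section{Paraconsistent models: Ten sets of axioms}\label{models}

\begin{defn}\label{ten}
Consider the following subsets of $\mathcal{A}_{14}$:
\[
\begin{array}{ll}
M_1 & \mathcal{A}_{14}\setminus\{\ca\wedge,\ca\vee,\ca\to\}\\
M_2 & \ao,\an,\cf,\ce,\ca\wedge,\ca\vee,\ca\to\\
M_3 & \da,\ia,\ao,\cf,\ce,\ca\wedge,\ca\vee\\
M_4 & \db,\ib,\ao,\an,\cf,\ca\wedge,\ca\vee,\ca\to\\
M_5 & \ciw,\da,\db,\ib,\an,\cf,\ca\wedge,\ca\vee\\
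M_6 & \db,\ib,\ao,\an,\ce,\ca\wedge,\ca\vee,\ca\to\\
M_7 & \ciw,\da,\db,\ci,\ia,\ib,\cl,\ao,\ce,\ca\wedge\\
M_8 & \ciw,\da,\db,\ci,\ia,\ib,\ao,\ca\wedge,\ca\vee\\
M_9 & \ciw,\da,\db,\ib,\ce,\ca\wedge,\ca\vee\\
M_{10} & \ciw,\da,\db,\an,\cf,\ce,\ca\wedge .
\end{array}
\]
\end{defn}

We show that each $M_i$ has a paraconsistent model. The first nine live on powersets
$\wp(W)$, and we describe $\neg$ by giving $\bx$. Axioms that follow by Lemma~\ref{basic} from
those verified are not mentioned. Call $\cons$ \emph{minimal} if $\cons0=\cons1=1$ and
$\cons a=0$ otherwise. When $\neg1=0$, the minimal $\cons$ gives a BALFI satisfying $\ao$, $\an$
and all three $\ca\#$.

\begin{exem}[Models of $M_1,M_2,M_3$]\label{infinite}
This is a variant of the half-line model of \citet{CFT}. Let $W=\mathbb{Z}\cup\{p,q\}$ and
$h_n=\{p\}\cup\{k\in\mathbb{Z}:k\le n\}$. Put $\bx h_n=h_{n-1}$ and $\bx\sn h_{n-1}=\sn h_n$, and
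let all other sets be classical. Then $\neg$ is an involution and
$c(h_n)=c(\sn h_{n-1})=\{n\}$. Singletons and their complements are classical, so the
standard $\cons$ gives a model of $M_1$. The minimal $\cons$ gives a model of $M_2$.

For $M_3$, put $\cons a=W$ if $p,q\in a$, and $\cons a=W\setminus(a\cap\mathbb{Z})$ otherwise. No
non-classical set contains both $p$ and $q$, so this is a BALFI. It satisfies $\da$, and also
$\ao$ because $p,q\in\cons a$. An integer $n$ lies in $\cons a$ exactly when $n\in a$ implies
$p,q\in a$. This condition is preserved by intersections and unions, which gives
$\ca\wedge$ and $\ca\vee$.
\end{exem}

\begin{exem}[Models of $M_4,\dots,M_9$]\label{finite}
(1) Let $W=\{1,2\}$, $\bx W=W$, and $\bx a=\emptyset$ for $a\ne W$. Then $\cf$ holds, and $\bx$
preserves intersections. Both the minimal and the standard $\cons$ satisfy $\ib$, since
$\neg a=W$ for $a\neq W$ and $\neg\cons W=\emptyset$. They give models of $M_4$ and $M_5$,
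respectively.

(2) Let $W=\{1,2,3\}$, $\bx\{1,3\}=\{1\}$ and $\bx\{2,3\}=\{2\}$, all other sets being
classical. Then $\neg$ exchanges $\{1,3\}$ and $\{2,3\}$, and $\neg\neg a=\neg\sn a\supseteq a$
for classical $a$; so $\ce$ holds. The law $\bx a\cap\bx b\subseteq\bx(a\cap b)$ holds, because a
non-classical $a\cap b$ is a coatom and hence equals $a$ or $b$. As $\{3\}$ and $\{1,2\}$ are
classical, the standard $\cons$ gives a model of $M_7$.

For $M_6$, let $F=\{\emptyset,\{3\},\{1,2\},W\}$, and put $\cons a=W$ for $a\in F$ and
$\cons a=\{1,2\}$ otherwise. We have $3\in\bx a$ only for $a\in F$, which gives $\db$. The family
$F$ is a Boolean subalgebra of classical sets containing every $\cons a$, which gives $\ao$,
$\an$ and the three $\ca\#$.

(3) Let $W=\{1,2\}$, let $\bx$ be the interior operator of the topology
$\{\emptyset,\{1\},W\}$, and let $\cons$ be standard. Every $\cons a$ is open, so this is a model
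of $M_8$.

(4) The two-element algebra with $\neg$ constantly $1$ and $\cons$ standard is a model of
$M_9$.

The models of $M_4$ and $M_8$ are the algebras $\mathbf{B}_4$ and $\mathbf{B}_2$ of \citet{CMal}.
\end{exem}

\subsection{An involutive negation with propagation through conjunction}

By Lemma~\ref{basic}, the following theorem yields a paraconsistent model of $M_{10}$ when
$\cons$ is taken to be standard.

\begin{thm}\label{tree}
There is a Boolean algebra with an operation $\bx$, different from the identity, such
that $\bx a\le a$, the map $\neg=\sn\bx$ is an involution, and
$\bx a\wedge\bx b\le\bx(a\wedge b)$.
\end{thm}

We define $\bx$ one element at a time on sets of vertices of a growing tree. Each failure
$w\in s\setminus\bx s$ will be blamed on a boundary edge of $s$. If $s=a\cap b$, this edge also
bounds $a$ or $b$, and the failure will be passed on.

Let $G$ be a finite tree with vertex set $V$. Its \emph{points} are its vertices and its
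edges. For points $x,y$, let $[x,y]$ be the set of points on the path from $x$ to $y$,
including $x$ and $y$. For $s\subseteq V$, let $\overline s$ consist of $s$ and all edges with an
end in $s$, and let $\partial s$ be the set of edges with exactly one end in $s$. The
\emph{components} of $s$ are those of the induced subgraph. We call $s$ \emph{proper} if
$\emptyset\ne s\ne V$.

\begin{defn}
A \emph{stage} is a finite tree with a family $D$ of proper sets and, for each $s\in D$, a
set $\bx s\subseteq s$, such that $s\mapsto V\setminus\bx s$ is an involution of $D$. Write
$c(s)=s\setminus\bx s$.
\begin{itemize}
\item For $s\subseteq V$, a point $x$ \emph{sees $u$ in $s$} if $u\in\partial s$,
$[x,u]\subseteq\overline s$, and $[x,u]$ is disjoint from $\overline{\bx a}$ for every $a\in D$ with
$s\subsetneq a$ and $u\in\partial a$.
\item A vertex $w\in t$ is \emph{free for $t$} if, for every $s\in D$ with $s\subseteq t$ and
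$w\in c(s)$, it sees in $s$ some edge outside $\partial t$.
\end{itemize}
The stage is \emph{good} if:
\begin{itemize}
\item[(G1)] $\overline{\bx s}\cap\partial s=\emptyset$ for every $s\in D$;
\item[(G2)] for every $s\in D$, each point of $\overline{c(s)}$ sees some edge in $s$;
\item[(G3)] each component of each proper set $t$ contains a vertex free for $t$.
\end{itemize}
\end{defn}

Three observations follow directly from the definition.
\begin{itemize}
\item[(O1)] If $x$ sees $u$ in $s$, so does every point of $[x,u]$.
\item[(O2)] If an edge sees $u$ in $s$, so does each of its ends that lies in $s$. (If such an
end were in $\bx a$, the edge would be in $\overline{\bx a}$.)
\item[(O3)] If $s\subseteq t$, $u\in\partial t$, and $x$ sees $u$ in $s$, then $x$ sees $u$ in $t$.
\end{itemize}

\begin{lem}\label{meet}
In a good stage, if $a,b,a\cap b\in D$, then $\bx a\cap\bx b\subseteq\bx(a\cap b)$.
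\end{lem}

\begin{proof}
Let $s=a\cap b$; we may assume $s\ne a,b$. Suppose that $w\in\bx a\cap\bx b$ lies in $c(s)$. By
(G2), $w$ sees some $u$ in $s$. The end of $u$ outside $s$ is outside $a$ or $b$, say $a$. Then
$u\in\partial a$ and $s\subsetneq a$, so $w\notin\bx a$, a contradiction.
\end{proof}

\begin{lem}\label{step}
Let $(G,D,\bx)$ be a good stage and $r\notin D$ a proper set. There are a good stage
$(G',D',\bx)$ and a surjection $\pi:V'\to V$ such that $\pi^{-1}$ maps $D\cup\{r\}$ into $D'$
and commutes with $\bx$ on $D$.
\end{lem}

\begin{proof}
\emph{The new tree.} Let $L$ be the set of points of $\overline r$ that see no edge in $r$. By
(G1), each edge of $\partial r$ sees itself in $r$, so $L\cap\partial r=\emptyset$. By (O2), every
edge with an end in $L$ belongs to $L$. Form $G'$ as follows.
\begin{itemize}
\item[(a)] For each edge $m\in L$ and each end $v\notin L$ of $m$, insert a new vertex $v_m$
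between $v$ and $m$. The edge $m$ now ends at $v_m$, and a new edge joins $v_m$ to $v$.
\item[(b)] To each vertex $v\notin L$ that is free for $r$, attach a new leaf $v^*$ by a new edge.
\end{itemize}
Let $\pi$ fix the old points and send each new point to the corresponding $v$. Its fibers are
connected, so it maps $[x,y]$ onto $[\pi x,\pi y]$. We identify each $s\subseteq V$ considered so
far with its preimage in $V'$. Then $\overline s$ is replaced by its preimage, and $\partial s$ is
unchanged; in particular, $\partial s$ consists of old edges.

For every new point $y$, the vertex $\pi y$ is free for $r$. This is clear in case (b). In
case (a), $v\in r$ since $m\notin\partial r$. Let $s\in D$, $s\subseteq r$ and $v\in c(s)$. By (G2), $m$
sees some $u$ in $s$. Since $m\in L$, (O3) gives $u\notin\partial r$, and $v$ sees $u$ in $s$ by (O2).

There is at least one new vertex. If $L=\emptyset$, this follows from (G3). Otherwise, as $G$
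is connected and $L$ is not all of $G$, some edge in $L$ has an end outside $L$.

Let $z\subseteq V'$ be the set of old vertices outside $L$. Then $\partial z$ is exactly the set of
new edges, so $z$ is not a preimage. Put
\[
D'=D\cup\{r,z\},\qquad \bx r=V'\setminus z,\qquad \bx z=V'\setminus r .
\]
Since $L\subseteq\overline r$ and all new points lie over $r$, this is a stage. Note that
$c(r)=c(z)=r\cap z$, and that $\overline{\bx r}$ consists of $L$ and the new points.

\smallskip
\emph{Seeing in the new stage.} We claim the following.
\begin{itemize}
\item[(S1)] For $s\in D\cup\{r\}$, an old point that saw $u$ in $s$ still does.
\item[(S2)] For $s\in D\cup\{r\}$, a new point $y$ sees $u$ in $s$ if $\pi y$ did, except
possibly when $s\in D$, $s\subseteq r$ and $u\in\partial r$.
\item[(S3)] If $J$ is a component of $z$, each point of $\overline J$ sees in $z$ every edge of
$\partial J$.
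\end{itemize}
Indeed, $\partial z$ is disjoint from $\partial s$ for all $s\in D\cup\{r\}$. This proves (S3). It
also shows that the only new obstacle to seeing $u$ in $s$ is $\overline{\bx r}$, in the case
$s\subsetneq r$ and $u\in\partial r$; this proves (S2). In that case, if an old point $x$ saw $u$ in
$s$, then $[x,u]$ avoids $L$ by (O1) and (O3). So this path is unchanged in $G'$ and avoids
$\overline{\bx r}$, which proves (S1).

\smallskip
\emph{Condition (G1).} It is inherited for $s\in D$, and it holds for $r$ because
$L\cap\partial r=\emptyset$. It holds for $z$ because no new edge has an end outside $r$.

\smallskip
\emph{Condition (G2).} For $z$ use (S3). The points of $\overline{c(r)}$ lie over
$\overline r\setminus L$, so (S1) and (S2) settle the case of $r$. For $s\in D$, the old points are
covered by (S1) and the new points $y$ by (S2): if $s\subseteq r$, then $\pi y$, being free for
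$r$, saw in $s$ an edge outside $\partial r$.

\smallskip
\emph{Condition (G3).} Let $I$ be a component of a proper set $t'\subseteq V'$.

Suppose first that $I$ is also a component of $z$. Then $I$ contains a vertex $w\notin r$.
Indeed, a vertex of $I\cap r$ saw some $u$ in $r$ along a path avoiding $L$, and so the outer
end of $u$ is in $I$. We show that $w$ is free for $t'$. Let $s\in D'$, $s\subseteq t'$ and
$w\in c(s)$. Then $s\in D$, and $w$ sees some $u$ in $s$. The end of $u$ in $s$ belongs to $I$.
Since $u$ is old and $\partial I$ consists of new edges, both ends of $u$ are in $I$. So
$u\notin\partial t'$.

Now suppose that $I$ is not a component of $z$. If $z\subseteq t'$ and $w\in I\cap c(z)$, the
component $J$ of $z$ containing $w$ is strictly contained in $I$. Some edge of $\partial J$ then
has both ends in $I$, and $w$ sees it in $z$ by (S3). So freeness in $I$ need only be tested
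against $s\in D\cup\{r\}$.

Let $t$ be the set of $v\in V$ such that all vertices over $v$ belong to $t'$. For
$s\in D\cup\{r\}$, we have $s\subseteq t'$ if and only if $s\subseteq t$. Hence any $w\in I$ with
$\pi w\notin t$ is free for $t'$. If there is no such $w$, then $I$ is the preimage of a
component of the proper set $t$. By (G3) for the old stage, this component contains a vertex
$v$ free for $t$. For $s\subseteq t$, an edge of $\partial s\setminus\partial t$ has both ends in $t$,
and so it is not in $\partial t'$. By (S1), $v$ is therefore free for $t'$, unless
\[
r\subseteq t,\quad v\in c(r),\quad\text{and $v$ saw in $r$ no edge outside $\partial t$.}
\]
Assume this. For each $s\in D$ with $s\subseteq t$ and $v\in c(s)$, choose $u_s\notin\partial t$ seen
by $v$ in $s$ in the old stage. If $s\subseteq r$, then $u_s\notin\partial r$ by (O3). So $v$ was free
for $r$, and $v\notin L$; thus the leaf $v^*$ exists. It lies in $I$ and not in $c(r)$, and it
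sees each $u_s$ in $s$ by (S2). Hence $v^*$ is free for $t'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tree}]
A single edge with $D=\emptyset$ is a good stage. Apply Lemma~\ref{step} repeatedly, in such an
order that every proper set of every stage eventually enters $D$; this is possible because
each stage is finite. The direct limit of the algebras $\wp(V)$ along the embeddings
$\pi^{-1}$ is a Boolean algebra, on which $\bx$ is defined except at $0$ and $1$. Put $\bx0=0$
and $\bx1=1$. Then $\bx a\le a$, and $\sn\bx$ is an involution. By (G1), $\bx a\ne a$ for
$a\ne0,1$. The inequality $\bx a\wedge\bx b\le\bx(a\wedge b)$ is trivial if $a\wedge b=0$ or
$1\in\{a,b\}$, and otherwise it follows from Lemma~\ref{meet}.
\end{proof}

\section{Where paraconsistency ends}\label{limits}

Items (1) and (2) below account for the explosive pairs of \citet{CMal}; we include their
short proofs. Item (4) strengthens the collapse of $\mathbf{RCi}$ with $\ca\wedge$, which
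\citet[Section~4]{CCF} derive from \citet[Theorem~3.51]{CM}.

\begin{prop}\label{collapse}
A BALFI satisfying any of the following is not paraconsistent:
\[
\begin{array}{ll}
(1)\ \da,\ca\to; & (5)\ \ib,\cf,\ce,\ca\wedge;\\
(2)\ \cl,\ca\vee; & (6)\ \db,\cf,\ce,\ca\wedge,\ca\vee;\\
(3)\ \ciw,\ce,\ca\vee,\text{ and one of }\cf,\ia;\qquad & (7)\ \db,\cf,\ce,\ca\to;\\
(4)\ \ia,\an,\text{ and one of }\ca\wedge,\ca\vee; & (8)\ \db,\cf,\ce,\ao,\ca\vee.
\end{array}
\]
\end{prop}

\begin{proof}
We use Lemma~\ref{basic} throughout. Note that $a\le\cons a$ implies that $a$ is classical.

(1) Since $\cons0=1$, we have $a\le\cons\sn a\le\cons(\sn a\to0)=\cons a$.

(2) and (3). Under $\ciw+\ca\vee$, the operation $\bx$ is monotone, so
$\bx c(a)\le\bx a\wedge c(a)=0$. Under $\cl$, this says that $c(a)=0$. Under $\ce$, it gives
$c(a)\le\neg\neg c(a)=\neg1$, and $\neg 1=0$ by $\cf$ or $\ia$.

(4) Let $y=\neg\cons a$, so that $y\le a$. By $\da$ and $\an$, we have $\sn x\le\cons\neg x$ for
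every $x$. Taking $x=\cons a$ gives
\[
c(a)\le\sn\cons a\le y\wedge\cons y .
\]
Under $\ca\vee$, monotonicity yields $c(a)\le a\wedge\cons a$, so $c(a)=0$. Assume $\ca\wedge$
instead. The display gives $c(a)\wedge\neg y=0$, and $\sn a\le\sn y\le\neg y$; hence
$\neg a\wedge\neg y=\sn a$. Therefore
$\sn a\le\cons\neg a\wedge\cons\neg y\le\cons\sn a$. So every $\sn a$ is classical.

(5) By $\ib$ and $\db$, $\bx a\le\bx\cons a\le\cons\cons a$ and $\bx a\le\cons a$. Hence
$\bx a\le\cons(a\wedge\cons a)=\cons\bx a$. Thus $\bx\bx a=\bx a$, and $\bx a=a$ by injectivity.

(6) We use only $\cf$, $\ce$ and the laws $\bx x\wedge\bx y\le\bx(x\,\#\,y)$ for
$\#=\wedge,\vee$. Let $k=c(a)$ and $s=a\wedge\neg k$. Then
$\bx s\ge\bx a\wedge\bx\neg k=\bx a\wedge\sn k=\bx a$. Since also $\bx s\le a=\bx a\vee k$, we get
$\neg s\vee k=\neg a$. Moreover $\bx k=\sn\neg k\le\sn s=\bx\neg s$. Hence
\[
\bx k=\bx\neg s\wedge\bx k\le\bx(\neg s\vee k)=\bx\neg a=\sn a .
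\]
But $\bx k\le a$. So $\bx k=0$, and $k=0$.

(7) Since $\ca\vee$ holds, it suffices by the proof of (6) to show that
$t=\bx a\wedge\bx b\wedge\sn\bx(a\wedge b)$ is $0$. As $t\le a\wedge b$, we have
$a\wedge b=(b\to(a\to t))\to t$. As $\bx t\le\bx a\wedge\bx b$, three applications of
$\bx x\wedge\bx y\le\bx(x\to y)$ give $\bx t\le\bx(a\wedge b)$. But
$\bx t\le t\le\sn\bx(a\wedge b)$. So $\bx t=0$, and $t=0$.

(8) For every $x$ we have $\cons x\vee\cons\neg x=\sn c(x)$: both terms are disjoint from
$c(x)=c(\neg x)$, and they lie above $\bx x$ and $\bx\neg x=\sn x$, respectively. By $\ao$ and
$\ca\vee$, $\cons\sn c(x)=1$. So $\sn c(x)$ is classical, and hence every $c(x)$ is classical.

Fix $a$, and let $b=\bx a$ and $s=\sn\cons\neg a$. Then $s$ is classical by $\ao$ and $\cf$, and
$c(a)\le s\le a$. Since $\neg a\vee c(b)=\neg b$ and $c(b)\le\cons c(b)$, axiom $\ca\vee$ gives
$c(b)\wedge\cons\neg a\le\cons\neg b$. But $\cons\neg b$ is disjoint from $c(\neg b)=c(b)$, so
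$c(b)\le s$.

Let $x=a\wedge\sn c(b)$, so that $c(a)\le x$ and $x\vee s=a$. Then
$\bx x\wedge c(a)\le\bx x\wedge\bx s\le\bx a$, which forces $\bx x\wedge c(a)=0$. Thus
$c(a)\le c(x)$. Since $\neg b=\sn x\vee c(a)$, it follows that $\neg b\vee c(x)=\neg x$. Finally,
\[
c(a)\le\sn b\wedge c(x)=\bx\neg b\wedge\bx c(x)\le\bx\neg x=\sn x .
\]
Together with $c(a)\le x$, this gives $c(a)=0$.
\end{proof}

\begin{thm}[Classification]\label{main}
Let $Ax\subseteq\mathcal{A}_{14}$ be different from the three sets obtained by adding $\db$, $\ib$
or both to $\{\cf,\ce,\ca\vee\}$. Then $\rmbc(Ax)$ is paraconsistent if and only if
$Ax\subseteq M_i$ for some $1\le i\le10$.
\end{thm}

\begin{proof}
Sufficiency was proved in Section~\ref{models}. Conversely, let $\B\in\BI(Ax)$ be
paraconsistent, and let $T\supseteq Ax$ be the set of all axioms of $\mathcal{A}_{14}$ that hold in
$\B$. We show that $T$ is contained in some $M_i$ or in $X=\{\db,\ib,\cf,\ce,\ca\vee\}$. This
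suffices, because a subset of $X$ other than the three excluded ones is contained in $M_1$,
$M_2$, $M_4$ or $M_6$. Numbers in parentheses refer to Proposition~\ref{collapse}, and
Lemma~\ref{basic} is used tacitly. We may assume that $T$ contains some $\ca\#$, since
otherwise $T\subseteq M_1$.

\emph{Case 1: $\da,\db\notin T$.} Then $T\subseteq M_2$.

\emph{Case 2: $\db\in T$ and $\da\notin T$.} If $\ce\notin T$ then $T\subseteq M_4$, and if
$\cf\notin T$ then $T\subseteq M_6$. Let $\cf,\ce\in T$. Then $\an\notin T$, and $\ca\to\notin T$ by
(7). If $\ca\wedge\in T$, then (5) excludes $\ib$ and $\ao$, and (6) excludes $\ca\vee$; so
$T\subseteq M_{10}$. Otherwise $\ca\vee\in T$, so (8) excludes $\ao$, and $T\subseteq X$.

In the remaining cases $\da\in T$, so that $\ca\to\notin T$ by (1).

\emph{Case 3: $\da,\an\in T$.} Then $\cf\in T$. By (4), $\ia\notin T$, which also excludes $\ci$,
$\cl$ and $\ao$. If $\ce\notin T$, then $T\subseteq M_5$. If $\ce\in T$, then $\ciw\in T$, and (3)
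excludes $\ca\vee$. So $\ca\wedge\in T$, (5) excludes $\ib$, and $T\subseteq M_{10}$.

\emph{Case 4: $\da\in T$ and $\an,\db\notin T$.} Then $T\subseteq M_3$.

\emph{Case 5: $\da,\db\in T$ and $\an\notin T$.} Then $\cf\notin T$. If $\ca\vee\notin T$, then
$T\subseteq M_7$. Let $\ca\vee\in T$, so that $\cl\notin T$ by (2). If $\ce\notin T$, then
$T\subseteq M_8$. Otherwise (3) excludes $\ia$, hence also $\ci$ and $\ao$, and $T\subseteq M_9$.
\end{proof}

The three excluded sets are not subsets of $\mathcal{A}_8$. Intersecting the $M_i$ with
$\mathcal{A}_8$ therefore gives a complete answer for the axioms of \citet{CCF}.

\begin{cor}\label{eight}
For $Ax\subseteq\mathcal{A}_8$, the logic $\rmbc(Ax)$ is paraconsistent if and only if $Ax$ is
contained in one of the following seven sets:
\[
\begin{gathered}
\{\ciw,\ci,\cl,\cf,\ce\},\qquad\{\cf,\ce,\ca\wedge,\ca\vee,\ca\to\},\\
\{\ciw,\ci,\cl,\ce,\ca\wedge\},\qquad\{\ciw,\cf,\ce,\ca\wedge\},\\
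\{\ciw,\ci,\ca\wedge,\ca\vee\},\qquad\{\ciw,\cf,\ca\wedge,\ca\vee\},\qquad
\{\ciw,\ce,\ca\wedge,\ca\vee\}.
\end{gathered}
\]
\end{cor}

\section{Small neighborhood models and complexity}\label{small}

Throughout this section $Ax\subseteq\{\da,\db,\ciw,\ci,\cl,\cf,\ce\}$. By Lemma~\ref{basic} we may
assume that $Ax$ contains $\da$ and $\db$ whenever it contains $\ciw$, $\ci$ or $\cl$.

The idea of keeping only enough worlds to tell the relevant truth sets apart is due to
\citet{Vardi}. For $\rmbc$ itself, the coNP bound can also be extracted from his results and
the modal translation of \citet{CCF}. The new difficulty comes from the axioms that nest the
operators, since each value given to $\neg$ then constrains further values. We isolate finite
conditions under which all these constraints can be met.

\begin{defn}
A \emph{chart} for $Ax$ consists of a finite non-empty set $W$, a family $D\subseteq\wp(W)$
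containing $\emptyset$ and $W$, and maps $n,o:D\to\wp(W)$ satisfying (C1)--(C4) below. Write
$k(x)=x\cap n(x)$. For $y\subseteq W$, let $P(y)=\{x\in D:n(x)=y\}$, and put
\[
\ell(y)=\begin{cases}\sn y\cup\bigcup P(y)&\text{if }\ce\in Ax,\\ \sn y&\text{otherwise,}\end{cases}
\qquad
u(y)=\begin{cases}\bigcap P(y)&\text{if }\cf\in Ax,\\ W&\text{otherwise,}\end{cases}
\]
where $\bigcap\emptyset=W$. The conditions, for all $x\in D$, are:
\begin{itemize}
\item[(C1)] $x\cup n(x)=W$ and $k(x)\cap o(x)=\emptyset$; also $x\cup o(x)=W$ if $\da\in Ax$, and
$n(x)\cup o(x)=W$ if $\db\in Ax$;
\item[(C2)] if $\cl\in Ax$, then $k(x)\in D$ and $n(k(x))=\sn k(x)$; if $\ci\in Ax$, then
$\sn k(x)\in D$ and $n(\sn k(x))=k(x)$;
\item[(C3)] if $n(x)\in D$, then $n(n(x))\subseteq x$ when $\cf\in Ax$, and $x\subseteq n(n(x))$
when $\ce\in Ax$;
\item[(C4)] if $y=n(x)\notin D$, then $\ell(y)\subsetneq u(y)$.
\end{itemize}
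\end{defn}

\begin{lem}\label{tochart}
Let $\B\in\BI(Ax)$ be non-trivial, and let $S$ be a finite subset of $\B$ containing $0$ and
$1$. There are a chart with $|W|,|D|=O(|S|)$ and a Boolean homomorphism $h:\B\to\wp(W)$,
injective on $S$, such that $h(a)\in D$, $n(h(a))=h(\neg a)$ and $o(h(a))=h(\cons a)$ for all
$a\in S$.
\end{lem}

\begin{proof}
For $Z\subseteq\B$, let $Z^+$ be obtained from $Z$ by adding, for each $a\in Z$, the element
$c(a)$ if $\cl\in Ax$, and the element $\sn c(a)$ if $\ci\in Ax$. The added elements are
classical. Let $E_0=S^+$, and define
\[
E=\begin{cases}
E_0&\text{if }\cf,\ce\notin Ax,\\
E_0\cup\{b,\sn b: b\in\neg E_0,\ b\text{ classical}\}&\text{if }\cf\in Ax,\ \ce\notin Ax,\\
(E_0\cup\{b\in\neg E_0:\neg b=1\})^+&\text{if }\ce\in Ax,\ \cf\notin Ax,\\
E_0\cup\neg E_0&\text{if }\cf,\ce\in Ax.
\end{cases}
\]
In each case $E^+=E$, and $\neg$ maps $E\setminus E_0$ into $E$. In the second and fourth cases
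this follows from Lemma~\ref{basic}(3) and (8). In the third, $\neg b=1$ gives $c(b)=b$, so the
only further element that can be added with $b$ is a classical $\sn b$, whose negation is $b$.
Consequently, any $b\in\neg E\setminus E$ is non-classical in the second case and satisfies
$\neg b\ne1$ in the third; in the fourth there is no such $b$.

Let $T=E\cup\neg E\cup\sn\neg E\cup\neg\neg E$. Choose ultrafilters of $\B$ one at a time, each
separating two elements of $T$ not yet separated. Each choice refines a partition of $T$, so
fewer than $|T|$ ultrafilters are chosen. Let $W$ be the set of them and
$h(a)=\{U\in W:a\in U\}$. Then $h$ is injective on $T$. Put $D=h[E]$, $n(h(a))=h(\neg a)$ and
$o(h(a))=h(\cons a)$ for $a\in E$.

Conditions (C1)--(C3) follow from the axioms, from $E^+=E$, and from injectivity. For (C4),
let $y=h(b)$ with $b\in\neg E\setminus E$. By injectivity, $P(y)=\{h(a):a\in E,\ \neg a=b\}$. In
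the first case $\sn y\subsetneq W$, as $y\neq\emptyset$. In the second,
$\ell(y)=h(\sn b)\subsetneq h(\neg b)\subseteq u(y)$. In the third,
$\ell(y)\subseteq h(\neg b)\subsetneq W=u(y)$.
\end{proof}

\begin{lem}\label{fromchart}
For every chart there are a countable set $W'$, a surjection $\pi:W'\to W$, and a member of
$\BI(Ax)$ on $\wp(W')$ in which $\neg\pi^{-1}x=\pi^{-1}n(x)$ and $\cons\pi^{-1}x=\pi^{-1}o(x)$ for
all $x\in D$. If $\{\cf,\ce\}\not\subseteq Ax$, we can take $|W'|\le|W|+3|D|$.
\end{lem}

\begin{proof}
We obtain $W'$ by adding copies of points of $W$, and $\pi$ sends each copy to its original.
Subsets of $W$ are identified with their preimages and called \emph{old}. On $D$, the
operations are given by $n$ and $o$. Outside $D$ we put $\cons x=\sn c(x)$. We define $\neg$
below on some further sets, and put $\neg x=\sn x$ on all the rest, which we call
\emph{default} sets.

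The BALFI equations and the required instances of $\da$, $\db$ and $\ciw$ will then be clear
from (C1). By (C2), the required instances of $\ci$ and $\cl$ hold on $D$. They also hold on
default sets $x$, where $c(x)=\emptyset=c(\emptyset)$. For each of the further sets $x$, it
suffices to check that $c(x)$ and $\sn c(x)$ are default sets. Finally, $\cf$ and $\ce$ must be
checked.

\smallskip
\emph{Case 1: $\{\cf,\ce\}\not\subseteq Ax$.} Let $Y$ be the family of sets outside $D$ that belong
to $n[D]$ or whose complement belongs to $D\cup n[D]$. Then $|Y|\le3|D|$, and $D\cup Y$ is
closed under complements. Each $y\in Y$ differs from $\emptyset$ and $W$. It satisfies
$\ell(y)\subsetneq u(y)$, by (C4) if $P(y)\ne\emptyset$ and trivially otherwise. Choose
$w_y\in u(y)\setminus\ell(y)$, which lies in $y$, and add a copy $w_y'$ of it. Put
\[
y'=\ell(y)\cup\{w_y'\},\qquad \neg y=y',\qquad\text{and, if }\ce\in Ax,\quad\neg y'=y .
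\]
The sets $y'$, $y\cap y'$ and $\sn(y\cap y')$ separate $w_y$ from $w'_y$, and they separate no
other point from its copy. So they are not old, and those belonging to different $y$ are
different. Also $y\cap y'\ne y'$ because $\emptyset\ne\sn y\subseteq y'$, and
$\sn(y\cap y')\ne y'$ because $w'_y\in y\cap y'$. Hence $\neg$ is well defined, and $y\cap y'$
and its complement are default sets, as required.

Suppose $\cf\in Ax$. For $x\in D$ with $n(x)\in D$, use (C3). If $n(x)=y\in Y$, then
$\neg\neg x=y'\subseteq u(y)\subseteq x$. For $y\in Y$, we have $\neg\neg y=\sn y'\subseteq y$. If $x$
is a default set, so is $\sn x$, and $\neg\neg x=x$.

Suppose $\ce\in Ax$. For $x\in D$ with $n(x)\in D$, use (C3). If $n(x)=y\in Y$, then
$x\subseteq\ell(y)\subseteq y'=\neg\neg x$. The sets $y$ and $y'$ are exchanged by $\neg$. If $x$ is a
default set, then $\neg\neg x=\neg\sn x\supseteq x$.

\smallskip
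\emph{Case 2: $\cf,\ce\in Ax$.} Now $u(y)\subseteq\ell(y)$ for every $y\in n[D]$. By (C4) and (C3),
$n$ is therefore an involution of $D$. Let $Y=\{\sn x:x\in D\}\setminus D$. For each $y\in Y$,
choose a point of $y$ and add copies $w_y^1,w_y^2,\dots$ of it. For $j\ge0$ put
\[
y_j=y\setminus\{w_y^1,\dots,w_y^j\},\qquad\neg y_j=\sn y_{j+1},\qquad\neg\sn y_{j+1}=y_j ,
\]
as in the half-line model of Example~\ref{infinite}. The sets $y_j$ and $\sn y_j$ with $j\ge1$
are pairwise distinct and not old. The family consisting of $D$ and all $y_j,\sn y_j$ is closed
under complements, and $\neg$ is an involution of it. Hence $\neg$ is an involution of
$\wp(W')$. Every non-empty member of the family contains an original point of $W$. So
$c(y_j)=c(\sn y_{j+1})=\{w_y^{j+1}\}$ and its complement are default sets.
\end{proof}

Every BALFI on a powerset $\wp(W')$ is the algebra of a neighborhood frame in the sense of
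\citet{CCF}: take $S_\neg=\neg$ and $S_\circ=\cons$. We may therefore speak of the worlds of such
a model. Recall also that $\varphi$ is a \emph{truth-preserving} consequence of $\Gamma$ in
$\BI(Ax)$ if every valuation giving the value $1$ to all of $\Gamma$ gives it to $\varphi$.

\begin{thm}\label{complexity}
Let $Ax\subseteq\{\da,\db,\ciw,\ci,\cl,\cf,\ce\}$.
\begin{enumerate}
\item Theoremhood in $\rmbc(Ax)$ is coNP-complete. So are derivability from finitely many
premises and truth-preserving consequence from finitely many premises.
\item If $\{\cf,\ce\}\not\subseteq Ax$, every non-theorem with $m$ subformulas is refuted in a
neighborhood frame for $\rmbc(Ax)$ with $O(m)$ worlds.
\item If $\{\cf,\ce\}\subseteq Ax$, then $\rmbc(Ax)$ lacks the finite model property, but it is
complete for its countable neighborhood frames.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Gamma\cup\{\varphi\}$ be finite, with $m$ subformulas. A \emph{certificate} is a chart
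together with a map $v$ from these subformulas to $D$ such that $v$ interprets
$\wedge,\vee,\to$ by the Boolean operations and $\neg,\cons$ by $n,o$, with $v(\gamma)=W$ for all
$\gamma\in\Gamma$ and $v(\varphi)\ne W$.

Suppose that $\varphi$ is not a truth-preserving consequence of $\Gamma$. Apply
Lemma~\ref{tochart} to $0$, $1$ and the values of the subformulas in a countermodel. This gives
a certificate with $|W|,|D|=O(m)$. Conversely, Lemma~\ref{fromchart} turns any certificate
into a countermodel on $\wp(W')$, in which each subformula $\psi$ has the value
$\pi^{-1}v(\psi)$. Certificates can be checked in polynomial time, so truth-preserving
consequence is in coNP. Theoremhood is the case $\Gamma=\emptyset$, and derivability from
finitely many premises reduces to it by definition. This also proves (2) and the
completeness claim in (3).

For hardness, translate classical negation as $\alpha\to(p\wedge\neg p\wedge\cons p)$. This
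formula denotes the Boolean complement in every BALFI, and $\BI(Ax)$ is non-trivial. So a
classical formula is a tautology if and only if its translation is a theorem.

Finally, as \citet{CMal} observed, no finite model of $\cf+\ce$ is paraconsistent. Indeed,
$\bx$ is then a permutation of a finite poset with $\bx a\le a$, and hence the identity. So
$(p\wedge\neg p)\to q$ holds in all finite models, although it is not a theorem, since
$Ax\subseteq M_1$.
\end{proof}

\begin{rem}
The upper bound does not extend to all subsets of $\mathcal{A}_8$ unless NP${}={}$PSPACE. In
$\BI(\ciw,\ca\wedge,\ca\vee)$, the operation $\neg a\to\neg1=\bx a\vee\neg1$ preserves $1$ and
binary meets, by Lemma~\ref{basic}. Translate modal necessity by this term; the translation
has linear size. Every interior algebra yields a member of the variety in which the term
denotes the interior operator. So the modal formulas with valid translations form a logic
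between $\mathbf{K}$ and $\mathbf{S4}$. Every such logic is PSPACE-hard \citep{Ladner}, and
therefore so is $\rmbc(\ciw,\ca\wedge,\ca\vee)$.
\end{rem}

\section{Conclusion, and what remains open}

For the axioms of \citet{CCF}, the question of which extensions of $\rmbc$ are paraconsistent
is now settled. For the extensions that use none of the propagation axioms $\ca\#$,
replacement comes at no cost in complexity: they are coNP-complete, like classical logic,
even when finite models do not suffice.

The results fall short of a complete account of $\mathcal{A}_{14}$ in two respects. First,
Theorem~\ref{main} does not decide whether $\rmbc(\db,\cf,\ce,\ca\vee)$ and
$\rmbc(\ib,\cf,\ce,\ca\vee)$ are paraconsistent. These are the logics given by the three excluded
sets, and any paraconsistent model of either must be infinite. Second,
Theorem~\ref{complexity} covers seven of the fourteen axioms. In particular, we do not know
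whether $\rmbc(\ciw,\cf,\ce,\ca\wedge)$, which is paraconsistent by Theorem~\ref{tree}, is
decidable.

\end{document}
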